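\documentclass[12pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}

\title{Posted Prices for Pooled Audiences:\\
A Short Proof of Optimality and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an e-commerce platform pools its merchants' audiences, every merchant
becomes both a potential buyer and a potential seller of clicks.
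\citet{hoxha} shows that, with a continuum of merchants grouped by observable
tags, the optimal mechanism is essentially unique and posts one selling price
and one buying price per tag, both determined by a unique vector of
market-clearing virtual prices. We give a short, self-contained proof of this
theorem under its original hypotheses. We obtain the virtual prices as the
lowest prices at which supply covers demand in every tag. Splitting each
merchant's rent into a buyer's part and a seller's part then writes the
objective as a sum of three terms, and the posted prices maximize each term
separately. The proof needs no characterization of feasible allocations, no
max--min problem, and no dual problem. It also shows that posted prices remain
optimal without the audience-scarcity assumption.
\end{abstract}

\section{Introduction}

A platform that pools the audiences of its merchants can show each customer a
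more relevant ad. It can do so only if merchants agree to contribute, and a
merchant who contributes may see his customers handed to a rival. The platform
therefore trades with agents who already own some of what it sells. Depending
on his private value per click, a merchant may want to buy more clicks or to be
paid for giving up those he has.

The main result of \citet[Theorem~2]{hoxha} solves this design problem for a
large platform whose merchants are grouped by observable tags. Each merchant
chooses among three options: sell his baseline clicks at one posted price, keep
them for free, or buy up to capacity at another posted price. One
\emph{virtual price} $\lambda_k$ per tag determines both posted prices, and it
also determines which customers see that tag's ads. The virtual prices are
unique, and so are the optimal clicks and transfers, up to null sets.

This paper proves that result from two elementary observations. The first is
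that tags are substitutes: lowering one tag's virtual price can only send more
customers to the others. Consider the price vectors at which supply covers
demand in every tag, and take one with the smallest sum of coordinates. It must
clear every market, because a tag with excess supply could have its price
lowered further. The second is that a merchant's rent equals the rent of a pure
buyer, plus the rent of a pure seller, plus a constant. The designer can
therefore be allowed to choose purchases and sales separately, type by type, and
at the virtual prices her best choice is the three-option menu.

\paragraph{Technical Contributions.} To our knowledge, the only earlier proof is
the original one (\citealp{hoxha}, Section~3.3 and Appendix~B). It has three
layers that we do without.
\begin{enumerate}[label=\roman*)]
\item It characterizes all implementable allocations, using the
Banach--Alaoglu, Radon--Nikodym, and separating hyperplane theorems. We
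implement just one allocation, by an explicit formula.
\item It recasts the design problem as a max--min problem over allocations and
critical types, and then forms a pseudo-Lagrangian. We use one identity in which
no critical type appears.
\item It finds the virtual prices by minimizing a dual function, which it
differentiates by Danskin's theorem and, at the origin, through directional
derivatives. We use only continuity and monotonicity of supply and demand.
\end{enumerate}
What remains is two short lemmas and a term-by-term comparison. The tools are
the extreme value theorem, bounded convergence, Fubini's theorem, and the fact
that a Lipschitz function is the integral of its derivative. No result of
\citet{hoxha} is assumed. His finite-market and convergence theorems are
separate results and are not our subject.

\paragraph{Related Literature.} The model, the theorem, and the candidate
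mechanism are due to \citet{hoxha}. We also keep several elementary steps of his
argument: the proportional division of customers within a tag, the bound on the
value of clicks at given prices, the pointwise comparison of marginal revenue
and cost with $\lambda_k$, and the two sources of strictness behind uniqueness
of $\lambda$. He mentions gross substitutes as an intuition for uniqueness. Here
that property is the method of proof, and it delivers existence as well.

Our rent identity joins the buyer's formula of \citet{myerson} to the seller's
formula of \citet{ms}, and it leads to the same expression that Hoxha reaches by
minimizing over critical types. Anchoring rents at a worst-off type between
sellers and buyers goes back to \citet{cgk}, and is central to \citet{lr} and
\citet{lw}. \citet{lr} show that optimal trading mechanisms approach a bid--ask
spread as the number of traders grows. \citet{bmr} treat the two sides of a
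no-trade interval separately in a model of market making. \citet{au} give
general verification tools for linear screening with type-dependent outside
options, which the present problem does not require.

Our treatment of market clearing adapts classical ideas on gross substitutes.
Selecting an extremal supersolution is the idea of Perron's method. In economics
it appears in the minimal equilibrium prices of \citet{dgs} and, in general
form, in \citet[Section~4.2]{gsv}. Comparing two equilibria at the good with the
largest price ratio is the textbook uniqueness argument
\citep[Section~17.F]{mwg}; see \citet{bgh} for weak substitutes. Our
contribution is to show that these ideas suffice for the whole theorem.

\paragraph{Roadmap.} Section~\ref{sec:limit} sets out the model and the theorem
and sketches the proof. Section~\ref{sec:beyond} removes audience scarcity, and
Section~\ref{sec:conclusions} concludes. Appendices~\ref{app:limit}
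and~\ref{app:beyond} contain the proofs in full.

\section{Limit Market}
\label{sec:limit}

Section~\ref{sec:model} recalls the limit market of \citet{hoxha},
Section~\ref{sec:mechanism} states his theorem, and Section~\ref{sec:sketch}
outlines our argument.

\subsection{Model}
\label{sec:model}

Merchants carry observable tags from a finite set $K$. Tag $k$ has mass
$\beta_k>0$, and $\sum_k\beta_k=1$. A merchant in tag $k$ privately knows his
value per click $\theta\in\Theta_k=[\lo_k,\hi_k]\subset\R_+$. Its distribution
$F_k$ has a continuous, strictly positive density $f_k$ and is \emph{regular}:
both $\theta-(1-F_k)/f_k$ and $\theta+F_k/f_k$ are strictly increasing in
$\theta$. On his own, the merchant obtains $\mu_k\in(0,1)$ baseline clicks.

A customer is a vector $\xi\in[0,1]^K$ of click-through rates, one per tag. The
pooled audience is a probability distribution $G$ on $[0,1]^K$ with a density
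that is strictly positive on $(0,1)^K$.\footnote{Hoxha also assumes that the
pooled audience can reproduce all baseline clicks. We do not use this
assumption.}

\subsubsection{Direct Mechanism}

A mechanism $(x,t)$ gives type $\theta$ in tag $k$ a finite nonnegative measure
$x_k(\theta;\cdot)$ of customers and charges him $t_k(\theta)\in\R$, both
measurably in $\theta$. His clicks and his rent are
\[
q_k(\theta):=\int\xi_k\,x_k(\theta;d\xi)
\quad\text{and}\quad
u_k(\theta):=\theta\,(q_k(\theta)-\mu_k)-t_k(\theta).
\]
Call the mechanism \emph{admissible} if, for all $k\in K$, all
$\theta,y\in\Theta_k$, and all Borel sets $C\subseteq[0,1]^K$,
\begin{gather}
u_k(y)\ge y\,(q_k(\theta)-\mu_k)-t_k(\theta), \tag{IC}\label{IC}\\
u_k(\theta)\ge0, \tag{IR}\label{IR}\\
0\le q_k(\theta)\le1, \tag{Cap}\label{Cap}\\
\sum_{j\in K}\beta_j\,\E_{F_j}[x_j(\cdot\,;C)]\le G(C). \tag{Fsb}\label{Fsb}
\end{gather}

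\subsubsection{Designer's Problem}

The designer puts weights $\eta_r>0$ on revenue, $\eta_v\ge0$ on merchants'
surplus, and $\eta_w\ge0$ on clicks, with $\eta_r+\eta_v+\eta_w=1$. A mechanism
is \emph{optimal} if it maximizes
\[
\Psi(x,t):=\sum_{k\in K}\beta_k\,\E_{F_k}\bigl[\eta_r t_k(\theta)
+(\eta_v\theta+\eta_w)(q_k(\theta)-\mu_k)\bigr]
\]
over admissible mechanisms.

\subsection{Optimal Mechanism}
\label{sec:mechanism}

Let $w(\theta):=(\eta_r+\eta_v)\theta+\eta_w$. Weighted marginal revenue and
marginal cost are
\[
\MR_k(\theta):=w(\theta)-\eta_r\frac{1-F_k(\theta)}{f_k(\theta)}
\quad\text{and}\quad
\MC_k(\theta):=w(\theta)+\eta_r\frac{F_k(\theta)}{f_k(\theta)}.
\]
Both are continuous and strictly increasing, $\MR_k<\MC_k$, and
\begin{equation}
\label{overlap}
0\le\MC_k(\lo_k)=w(\lo_k)<w(\hi_k)=\MR_k(\hi_k).
\end{equation}
For $z\in\R$, set $p_k^S(z):=\MC_k^{-1}(z)$ and $p_k^B(z):=\MR_k^{-1}(z)$, where
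an inverse equals $\lo_k$ below the range of the function and $\hi_k$ above it.
Since $\MR_k<\MC_k$, we have $p_k^S(z)\le p_k^B(z)$. If types below $p_k^S(z)$
receive no clicks, types above $p_k^B(z)$ receive one, and the rest receive
$\mu_k$, then tag $k$'s \emph{demand} is
\[
D_k(z):=\beta_k\bigl[1-\mu_kF_k(p_k^S(z))-(1-\mu_k)F_k(p_k^B(z))\bigr].
\]
For $\lambda\in\R_+^K\setminus\{0\}$, call $\lambda_k\xi_k$ the \emph{score} of
tag $k$ for customer $\xi$. The customers that tag $k$ wins, and the
\emph{supply} of clicks they generate, are
\[
A_k(\lambda):=\{\xi:\lambda_k\xi_k>\lambda_j\xi_j\text{ for all }j\ne k\}
\quad\text{and}\quad
S_k(\lambda):=\int_{A_k(\lambda)}\xi_k\,dG(\xi).
\]

\begin{assumption}[Audience Scarcity]
\label{scarcity}
$\sum_kD_k(0)>\E_G[\max_k\xi_k]$.
\end{assumption}

By \eqref{overlap}, $p_k^S(0)=\lo_k$, so
$D_k(0)=\beta_k[1-(1-\mu_k)F_k(\MR_k^{-1}(0))]$. The condition is thus exactly
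Hoxha's Assumption~2.

\begin{theorem}[Optimal Posted-Price Mechanism; \citealp{hoxha}]
\label{main}
Let Assumption~\ref{scarcity} hold.
\begin{enumerate}[label=\Roman*)]
\item Exactly one $\lambda\in\R_+^K\setminus\{0\}$ clears all markets, in the
sense that $S_k(\lambda)=D_k(\lambda_k)$ for every $k$. It satisfies
$0<\lambda_k<\MC_k(\hi_k)$ for every $k$.
\item Put $p_k^S:=p_k^S(\lambda_k)$ and $p_k^B:=p_k^B(\lambda_k)$. There is an
optimal mechanism whose clicks and transfers are
\begin{equation}
\label{menu}
\bigl(q_k^*(\theta),t_k^*(\theta)\bigr)=
\begin{cases}
(0,\,-\mu_kp_k^S)&\text{if }\theta\le p_k^S\quad\text{(selling)},\\
(\mu_k,\,0)&\text{if }p_k^S<\theta\le p_k^B\quad\text{(exchange)},\\
(1,\,(1-\mu_k)p_k^B)&\text{if }\theta>p_k^B\quad\text{(buying)}.
\end{cases}
\end{equation}
Every optimal mechanism has these clicks and transfers $F_k$-almost everywhere
in every tag.
\end{enumerate}
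\end{theorem}

The posted prices are therefore unique as well: $F_k$ is strictly increasing on
$\Theta_k$, so the masses of sellers and buyers identify $p_k^S$ and $p_k^B$.

\subsection{Proof Sketch}
\label{sec:sketch}

The complete proof is Appendix~\ref{app:limit}. It has three steps.

\paragraph{Market Clearing.} Supply covers demand at high prices, and scarcity
prevents it from doing so near zero. Among the price vectors at which it does,
one has the smallest sum, and that vector clears all markets. Given two clearing
vectors, the tag whose price rises by the largest factor gains supply and loses
demand, which yields a contradiction (Lemma~\ref{lem:prices}).

\paragraph{Splitting the Rent.} Let $b_k:=(q_k-\mu_k)_+$ be the clicks a
merchant buys, $s_k:=(\mu_k-q_k)_+$ the clicks he sells, and $m_k$ the lowest
rent in his tag. His rent exceeds $m_k$ by the integral of $b_k$ over lower
types plus the integral of $s_k$ over higher types. Tag $k$ is then worth
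$\E_{F_k}[\MR_kb_k-\MC_ks_k]-\eta_rm_k$ per merchant (Lemma~\ref{lem:rent}).

\paragraph{Optimality and Uniqueness.} Adding and subtracting the value of net
trades at the prices $\lambda$ splits $\Psi$ into a screening term, a targeting
term, and a rent term. The mechanism \eqref{menu} maximizes all three at once.
Any other optimum must do so too, which forces it to agree with \eqref{menu}.

\section{Beyond Audience Scarcity}
\label{sec:beyond}

Assumption~\ref{scarcity} enters the proof only to keep prices away from zero.
The same argument therefore solves the problem without it.

\begin{proposition}[Posted Prices without Scarcity]
\label{prop:beyond}
Drop Assumption~\ref{scarcity}. If some $\nu\in\R_+^K\setminus\{0\}$ satisfies
$S_k(\nu)\ge D_k(0)$ for every $k$, then part~II) of Theorem~\ref{main} holds
with $\lambda=0$. Otherwise, both parts hold as stated.
\end{proposition}

In the first case, the audience is large enough to meet demand at zero virtual
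prices, and some customers may be left unassigned.

\begin{example}[One Tag and Revenue Maximization]
Take one tag, types uniform on $[0,1]$, $\eta_r=1$, and $\E_G[\xi]\ge\mu$.
Supply is $\E_G[\xi]$, and $D(z)=(1+\mu-z)/2$ for $z\in[0,1]$. Both cases of
Proposition~\ref{prop:beyond} are covered by $\lambda=(1+\mu-2\E_G[\xi])_+$,
with $p^S=\lambda/2$ and $p^B=(1+\lambda)/2$.
\end{example}

\section{Conclusions}
\label{sec:conclusions}

Hoxha's posted-price theorem rests on two features of the limit market. Tags
compete for customers as substitutes, which gives unique market-clearing prices.
A merchant's rent separates into a buyer's rent and a seller's rent, which makes
trading at those prices optimal. The form of the optimal menu does not depend on
audience scarcity, whose role is to make the virtual prices positive.

\clearpage
\appendix
\begin{center}\Large\bfseries Appendix\end{center}

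\section{Proofs for Limit Market}
\label{app:limit}

\subsection{Market Clearing}

\paragraph{Demand.} The function $F_k\circ p_k^B$ rises continuously and
strictly from $0$ to $1$ across the range of $\MR_k$, and $F_k\circ p_k^S$ does
the same across the range of $\MC_k$. The two ranges overlap by
\eqref{overlap}. Hence $D_k$ is continuous, equals $\beta_k$ up to
$\MR_k(\lo_k)$, decreases strictly until $\MC_k(\hi_k)$, and equals $0$ from
there on. In particular, $D_k(0)>0$, because $\MC_k(\hi_k)>0$.

\paragraph{Supply.} Let $\lambda\in\R_+^K\setminus\{0\}$. Since $G$ has a
density, almost every customer has a positive highest score that belongs to a
single tag, and this tag still wins her after a small change in $\lambda$. So
each $S_k$ is continuous on $\R_+^K\setminus\{0\}$ by bounded convergence, and
\begin{equation}
\label{supply}
\sum_k\lambda_kS_k(\lambda)=\E_G\bigl[\max_k\lambda_k\xi_k\bigr],
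\qquad
\sum_kS_k(\lambda)\le\E_G\bigl[\max_k\xi_k\bigr]<1.
\end{equation}
The set $A_k(\lambda)$ is empty if $\lambda_k=0$, and otherwise contains a
nonempty open subset of $(0,1)^K$. Thus $S_k(\lambda)>0$ if and only if
$\lambda_k>0$. Lowering another tag's price can only enlarge $A_k(\lambda)$.

\begin{lemma}[Virtual Prices]
\label{lem:prices}
Under Assumption~\ref{scarcity}, part~I) of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
Let
\[
L:=\{\lambda\in\R_+^K\setminus\{0\}:S_k(\lambda)\ge D_k(\lambda_k)
\text{ for all }k\}.
\]
Every $\lambda\in L$ is strictly positive, since $\lambda_k=0$ would give
$S_k(\lambda)=0<D_k(0)$. A clearing vector lies in $L$, so it has
$D_k(\lambda_k)=S_k(\lambda)>0$ and hence $0<\lambda_k<\MC_k(\hi_k)$.

\emph{Existence.} The set $L$ contains $(\MC_k(\hi_k))_{k\in K}$, where all
demands vanish. By \eqref{supply}, every $\lambda\in L$ satisfies
$\sum_kD_k(\lambda_k)\le\E_G[\max_k\xi_k]$, and by Assumption~\ref{scarcity}
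this inequality fails near the origin. So $L$ is bounded away from the origin,
and by continuity it is a closed subset of $\R_+^K$. Let $\lambda$ minimize
$\sum_k\lambda_k$ over $L$. If $S_k(\lambda)>D_k(\lambda_k)$ for some $k$, lower
$\lambda_k$ slightly. Supply still covers demand in tag $k$ by continuity. In
every other tag, supply does not fall and demand does not change. The new vector
lies in $L$, contradicting minimality. Hence $\lambda$ clears all markets.

\emph{Uniqueness.} Suppose that $\lambda\ne\lambda'$ both clear all markets,
labeled so that $c:=\max_k\lambda'_k/\lambda_k>1$. If tag $k$ attains this
maximum, then $A_k(\lambda)\subseteq A_k(\lambda')$, and so
\begin{equation}
\label{chain}
D_k(\lambda_k)=S_k(\lambda)\le S_k(\lambda')=D_k(\lambda'_k)\le D_k(\lambda_k).
\end{equation}
We reach a contradiction by making one of the two inequalities strict.

If every tag attains $c$, note that $\sum_kD_k(\lambda_k)<1=\sum_k\beta_k$ by
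\eqref{supply}, and choose $k$ with $0<D_k(\lambda_k)<\beta_k$. Demand is
strictly decreasing there, so the second inequality in \eqref{chain} is strict.

Otherwise, let $k$ attain $c$ and let $j$ not attain it. The customers in
$(0,1)^K$ with
\[
\lambda_k/\lambda_j<\xi_j/\xi_k<\lambda'_k/\lambda'_j
\quad\text{and}\quad
\lambda'_i\xi_i<\lambda'_k\xi_k\ \text{ for all }i\ne j,k
\]
form a nonempty open subset of $A_k(\lambda')\setminus A_k(\lambda)$. It has
positive probability, so the first inequality in \eqref{chain} is strict.
\end{proof}

\subsection{Splitting the Rent}

Fix a tag and omit its index. Recall that $b=(q-\mu)_+$ and $s=(\mu-q)_+$.

\begin{lemma}[Buyer's Rent Plus Seller's Rent]
\label{lem:rent}
Under \eqref{IC} and \eqref{Cap}, the rent $u$ attains a minimum $m$, and
\begin{gather}
u(\theta)=m+\int_{\lo}^{\theta}b(y)\,dy+\int_{\theta}^{\hi}s(y)\,dy,
\label{rent}\\
\E_F\bigl[\eta_rt+(\eta_v\theta+\eta_w)(q-\mu)\bigr]
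=\E_F[\MR\,b-\MC\,s]-\eta_rm.
\label{value}
\end{gather}
\end{lemma}

\begin{proof}
Condition \eqref{IC} says that $u(y)\ge u(\theta)+(y-\theta)(q(\theta)-\mu)$ for
all $\theta$ and $y$. Since $q$ is bounded, $u$ is Lipschitz, and
$u'=q-\mu=b-s$ almost everywhere. Let $\theta_0$ minimize $u$. Taking
$y=\theta_0$ gives $(\theta-\theta_0)(q(\theta)-\mu)\ge0$, so $b$ vanishes to
the left of $\theta_0$ and $s$ vanishes to its right. Integrating $u'$ from
$\theta_0$ to $\theta$ now gives \eqref{rent}. By Fubini's theorem,
\[
\E_F[u]=m+\E_F\Bigl[\frac{1-F}{f}\,b+\frac{F}{f}\,s\Bigr].
\]
The left side of \eqref{value} equals $\E_F[w\cdot(b-s)]-\eta_r\E_F[u]$, and
substituting for $\E_F[u]$ gives the right side.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{app:main}

Lemma~\ref{lem:prices} proves part~I). Let $\lambda$ be the clearing vector, and
let stars mark the quantities associated with \eqref{menu}. Note that
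$\beta_k\E_{F_k}[q_k^*]=D_k(\lambda_k)=S_k(\lambda)>0$.

\paragraph{Admissibility.} The three options in \eqref{menu} give type $\theta$
the rents $\mu_k(p_k^S-\theta)$, $0$, and $(1-\mu_k)(\theta-p_k^B)$. Since
$p_k^S\le p_k^B$, each type is assigned the largest of the three, so \eqref{IC}
and \eqref{IR} hold. Type $p_k^S$ earns zero, so $m_k^*=0$. The ads
\begin{equation}
\label{ads}
x_k^*(\theta;C):=\frac{q_k^*(\theta)}{S_k(\lambda)}\,G\bigl(C\cap A_k(\lambda)\bigr)
\end{equation}
deliver exactly $q_k^*(\theta)\in[0,1]$ clicks. They satisfy \eqref{Fsb} because
$\beta_k\E_{F_k}[q_k^*]\le S_k(\lambda)$ and the sets $A_k(\lambda)$ are
disjoint.

\paragraph{Optimality.} Take any admissible $(x,t)$. By \eqref{value} and
$b_k-s_k=q_k-\mu_k$,
\begin{equation}
\label{three}
\begin{split}
\Psi(x,t)={}&\sum_k\beta_k\,\E_{F_k}\bigl[(\MR_k-\lambda_k)\,b_k
+(\lambda_k-\MC_k)\,s_k\bigr]\\
&+\sum_k\lambda_k\beta_k\,\E_{F_k}[q_k-\mu_k]\;-\;\eta_r\sum_k\beta_km_k.
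\end{split}
\end{equation}
We show that $(x^*,t^*)$ maximizes each of the three terms.

\emph{Screening.} By \eqref{Cap}, $0\le b_k\le1-\mu_k$ and $0\le s_k\le\mu_k$.
The coefficient of $b_k$ is positive above $p_k^B$ and negative below it. The
coefficient of $s_k$ is positive below $p_k^S$ and negative above it. So at
every type other than the two cutoffs, the integrand in the first term is
uniquely maximized by
\[
b_k^*=(1-\mu_k)\mathbf 1\{\theta>p_k^B\}
\quad\text{and}\quad
s_k^*=\mu_k\mathbf 1\{\theta\le p_k^S\},
\]
which are the purchases and sales in \eqref{menu}.

\emph{Targeting.} By \eqref{Fsb}, \eqref{supply}, and market clearing,
\begin{align*}
\sum_k\lambda_k\beta_k\,\E_{F_k}[q_k]
&\le\sum_k\beta_k\,\E_{F_k}\Bigl[\int\bigl(\max_j\lambda_j\xi_j\bigr)\,
x_k(\theta;d\xi)\Bigr]\\
&\le\E_G\bigl[\max_j\lambda_j\xi_j\bigr]
=\sum_k\lambda_kS_k(\lambda)
=\sum_k\lambda_k\beta_k\,\E_{F_k}[q_k^*].
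\end{align*}

\emph{Rents.} By \eqref{IR}, $m_k\ge0=m_k^*$.

\noindent Hence $\Psi(x,t)\le\Psi(x^*,t^*)$, and $(x^*,t^*)$ is optimal.

\paragraph{Uniqueness.} If $(x,t)$ is also optimal, it attains the maximum of
each term in \eqref{three}. The first term gives $b_k=b_k^*$ and $s_k=s_k^*$,
and thus $q_k=q_k^*$, almost everywhere.\footnote{Since $f_k>0$, the
distribution $F_k$ and Lebesgue measure on $\Theta_k$ have the same null sets.}
The third gives $m_k=0$, because $\eta_r>0$. Then $u_k=u_k^*$ by \eqref{rent},
so $t_k=\theta(q_k-\mu_k)-u_k$ equals $t_k^*$ almost everywhere.\qed

\section{Proof of Proposition~\ref{prop:beyond}}
\label{app:beyond}

Suppose that such a $\nu$ exists, and define \eqref{menu} with $\lambda=0$. Use
$\nu$ in place of $\lambda$ in \eqref{ads}. Since
$0<\beta_k\E_{F_k}[q_k^*]=D_k(0)\le S_k(\nu)$, the mechanism is admissible. The
targeting term in \eqref{three} is now identically zero, and the rest of
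Appendix~\ref{app:main} applies unchanged.

Suppose that no such $\nu$ exists. Assumption~\ref{scarcity} was used only to
show that $L$ is bounded away from the origin, so it suffices to prove this
again. If $\lambda^n\in L$ and $\lambda^n\to0$, pass to a subsequence along
which $\lambda^n/\sum_k\lambda_k^n$ converges to some $\nu\ne0$. Supply is
continuous and is unchanged by rescaling all prices, so for every $k$,
\[
S_k(\nu)=\lim_nS_k(\lambda^n)\ge\lim_nD_k(\lambda_k^n)=D_k(0),
\]
a contradiction.\qed

\end{document}
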